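\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Paskunas}{Pa\v{s}k\={u}nas}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Principal series and twisted degrees]{A short proof of the structure theorem for modular principal series of $\GL_2(\cO/\fm^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

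\begin{abstract}
Let $\cO$ be the ring of integers of a ramified extension of $\Q_p$. Schein and Waxman determined the submodules of a mod $p$ principal series of $\GL_2(\cO/\fm^2)$ that are generated by the vectors of a natural basis, with their inclusions, constituents and cosocles. We prove their theorem from first principles. The principal series is written as a space of polynomial functions in three variables of weights $1,1,2$, and the order that governs the submodules becomes a comparison of degrees. In the totally ramified case this yields all the submodules, with a correction to the earlier list for even characters. A change of weights gives the corresponding theorem for unramified extensions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Principal series over finite rings}
Let $p$ be an odd prime and $F/\Q_p$ a finite extension, with ring of integers $\cO$, maximal ideal $\fm=(\varpi)$ and residue field $k$ of order $q=p^f$. Representations are taken over any field $E\supseteq k$. For $1\le r\le q-1$, let $V_{n,r}$ be the representation of $\GL_2(\cO/\fm^n)$ induced from the character $\mat{\alpha}{\beta}{0}{\delta}\mapsto\bar\delta^{\,r}$ of the upper triangular subgroup. Every principal series is a twist of some $V_{n,r}$ by a power of the determinant, and twisting does not affect submodules.

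The submodules of $V_{1,r}$ were found by Bardoe and Sin~\cite{BS}. Their description is a basic tool in the work of Breuil and \Paskunas~\cite{BP} on the mod $p$ Langlands correspondence for unramified $F$. With ramified $F$ in view, Schein and Waxman~\cite{SW} proved an analogue for $V=V_{2,r}$. They compute the action of generators of the group on a basis, record the outcome in an order with seven generating relations, and analyse this order using~\cite{BS}. A closed formula for the order then takes a long case analysis of carries~\cite[\S6]{SW}. We know of no other proof, and our purpose is to give a simpler one.

\subsection{Main results}
For $0\le a\le q-1$, let $a_i$ ($i\in\Z/f\Z$) be the digits of $a$ in base $p$, and write $a\preceq b$ if $a_i\le b_i$ for all $i$. Add two such integers $a,b$ in base $p$, sending any carry out of the top place to the bottom place. Call the result $a\oplus b$, and let $I(a,b)\subseteq\Z/f\Z$ be the set of places at which a carry arises. Let $s(c)\in\{1,\dots,q-1\}$ be congruent to $r-2c$ modulo $q-1$.

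In \S\ref{sec:model} we identify the basis of $V$ used in~\cite{SW}, up to signs, with a set of monomial functions
\begin{equation}\label{eq:basis}
\cB=\{x^ay^bz^c:\ 0\le a,b,c\le q-1,\ (a,b)\ne(0,0),\ a+b+2c\equiv r \bmod{(q-1)}\}.
\end{equation}
The \emph{type} of $x^ay^bz^c$ is the pair $(I(a,b),c)$. For two types, write $(I',c')\le(I,c)$ if
\begin{equation}\label{eq:order}
c'\preceq c\quad\text{and}\quad I'\subseteq I\cup I(d,d)\cup I(s(c),d\oplus d),\qquad\text{where } d=c-c'.
\end{equation}
Let $V_\theta$ and $V_{<\theta}$ be the spans of the elements of $\cB$ of type $\le\theta$ and $<\theta$, respectively. The type $(I,c)$ is \emph{exceptional} if $I=\Z/f\Z$ and $s(c)=q-1$.

The main theorem is the following. It comprises Theorems~1.2 and~1.4 and Proposition~4.14 of~\cite{SW}.

\begin{thm}\label{thm:main}
Let $F/\Q_p$ be ramified.
\begin{enumerate}[label=(\alph*)]
\item Each $V_\theta$ is a submodule of $V$, generated by any element of $\cB$ of type $\theta$. The relation $\le$ is a partial order, and $V_{\theta'}\subseteq V_\theta$ if and only if $\theta'\le\theta$. This order is the one defined by generating relations in~\cite[Definition~4.7]{SW}.
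\item Each quotient $L(\theta)=V_\theta/V_{<\theta}$ is irreducible. Counted with multiplicity, the Jordan--H\"older constituents of $V$ are the $L(\theta)$, and those of $V_\theta$ are the $L(\theta')$ with $\theta'\le\theta$.
\item The cosocle of $V_\theta$ is $L(\theta)$, unless $\theta=(I,c)$ is exceptional, in which case it is $L(\theta)\oplus L(\varnothing,c)$.
\end{enumerate}
\end{thm}

The modules $L(\theta)$ are given explicitly in~\eqref{eq:weight}. The next statement contains~\cite[Theorem~1.3]{SW}. For even $r$ it amends the list in~\cite[Theorem~4.28]{SW}; see Remark~\ref{rem:even}.

\begin{thm}\label{thm:totram}
Let $F\ne\Q_p$ be totally ramified. Then $V$ has length $2p$ and only finitely many submodules. Those with irreducible cosocle are the $V_\theta$ with $\theta$ not exceptional, together with the module $Z_c$ generated by $z^c$ for each $c$ with $s(c)=p-1$. The cosocle of $Z_c$ is $\det^c$, and its radical is $V_{(\varnothing,c-1)}$ (zero if $c=0$). In particular, for odd $r$ the list consists of all the $V_\theta$.
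\end{thm}

The idea of the proof is to give $x,y,z$ the weights $1,1,2$. The group then acts by homogeneous substitutions, so it cannot raise the degree of a function or of any of its Frobenius twists. The second condition in~\eqref{eq:order} says exactly that none of these $f$ degrees goes up (Lemma~\ref{lem:order}). Thus the transitivity of $\le$ and the stability of $V_\theta$ are immediate. Generation follows from one short induction (Lemma~\ref{lem:moves}). The theorem of Bardoe and Sin for $\GL_2$ is not assumed, and is recovered on the way.

For $n=1$, the use of monomial functions and twisted degrees is due to Bardoe and Sin, following Hamada; see~\cite{BS} and the account in~\cite[\S3]{CSX}. Related spaces of polynomials are studied in~\cite{Kovacs,Sin}. The basis, the types and the order are those of~\cite{SW}. From that paper we also take the extraction of coefficients by Vandermonde's argument, and the use of the congruence subgroup and of torus eigenvectors to control cosocles~\cite[Propositions~4.17 and~5.6]{SW}. What we add is the coordinate $z$, the description of the order by weighted degrees, and the induction of Lemma~\ref{lem:moves}.

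\subsection{Overview of the paper}
The coordinates and degrees are set up in \S\ref{sec:prelim}, and Theorems~\ref{thm:main} and~\ref{thm:totram} are proved in \S\ref{sec:ramified}. The last two sections are supplements, which treat the two other theorems announced in the introduction of~\cite{SW}. In \S\ref{sec:unramified} we adapt the method to unramified $F$, and in \S\ref{sec:level} we discuss the filtration of $V_{n,r}$ for general $n$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Congruences between integers are modulo $q-1$. An index $i\in\Z/f\Z$ is taken in $\{0,\dots,f-1\}$ when it is an exponent of $p$. We write $\one_I$ for the indicator function of a set $I$, $[t]$ for the Teichm\"uller lift of $t\in k$, and $\langle\,\cdot\,\rangle$ for the submodule generated by a set of vectors. Put $G=\GL_2(\cO/\fm^2)$, $\Gamma=\GL_2(k)$, $K=\ker(G\to\Gamma)$ and $w=\mat0110$. Let $T$ be the group of diagonal matrices with Teichm\"uller entries. We use three standard facts.
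\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every $G$-module is the direct sum of its $T$-eigenspaces.
\item\label{F2} The normal $p$-subgroup $K$ acts trivially on irreducible modules. Hence $\kappa\varphi-\varphi\in\rad N$ for any module $N$ and any $\varphi\in N$, $\kappa\in K$.
\item\label{F3} A subspace that contains $\sum_{j=0}^{q-1}t^j\varphi_j$ for every $t\in k$ contains each $\varphi_j$.
\end{enumerate}

\subsection{Principal series representations}\label{sec:model}
An element of the induced representation $V_{n,r}$ is a function on the group that depends only on the bottom row of a matrix. Thus $V_{n,r}$ is the space of functions $\varphi$ on unimodular rows $v\in(\cO/\fm^n)^2$ such that $\varphi(uv)=\bar u^r\varphi(v)$ for all units $u$. The action is $(g\varphi)(v)=\varphi(vg)$. For $n=2$ write
\[
v=([x]+\varpi[x'],\ [y]+\varpi[y']),\qquad z=xy'-x'y .
\]
Multiplication of $v$ by $1+\varpi[t]$ adds $t(x,y)$ to $(x',y')$. Hence $(x,y,z)$ identifies the orbits of $1+\fm$ on unimodular rows with $(k^2\setminus\{0\})\times k$. Multiplication by $[t]$ sends $(x,y,z)$ to $(tx,ty,t^2z)$. The monomials with exponents at most $q-1$ form a basis of the functions on $k^3$, and those divisible by $x$ or $y$ form a basis of the functions vanishing on the line $x=y=0$. So~\eqref{eq:basis} is a basis of $V$.

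In~\cite[Definition~2.4]{SW}, the basis vector $f_{(b,c)}$ is the function that vanishes where $x=0$ and equals $\lambda_0^b\lambda_1^c$ at $(1,-[\lambda_0]-\varpi[\lambda_1])$. It is therefore $(-1)^{b+c}x^ay^bz^c$, for the element of $\cB$ with $a\neq0$ and the given $b,c$. The remaining basis vectors are $f_{(\infty,c)}=wf_{(0,c)}=y^{s(c)}z^c$.

The element $1+\varpi\mat\alpha\beta\gamma\delta$ of $K$ acts by the substitution
\begin{equation}\label{eq:K}
x\mapsto x,\qquad y\mapsto y,\qquad z\mapsto z+\beta x^2+(\delta-\alpha)xy-\gamma y^2 ,
\end{equation}
so $K$ adds an arbitrary quadratic form to $z$. If $F$ is ramified, then $\cO/\fm^2=k[\varpi]/(\varpi^2)$, so $G=K\rtimes\Gamma$, and $g=\mat\alpha\beta\gamma\delta\in\Gamma$ acts by
\begin{equation}\label{eq:Gamma}
x\mapsto\alpha x+\gamma y,\qquad y\mapsto\beta x+\delta y,\qquad z\mapsto\det(g)\,z .
\end{equation}
For $w$ and for elements of $T$, this formula holds for every $F$. In particular $x^ay^bz^c$ is a $T$-eigenvector, with character given by the classes of $a+c$ and $b+c$.

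\subsection{Carry sets and degrees}
Put $x_i=x^{p^i}$, $y_i=y^{p^i}$ and $z_i=z^{p^i}$. A \emph{word} is a formal commutative product of these $3f$ letters. We identify $x^ay^bz^c$, for $0\le a,b,c\le q-1$, with the \emph{reduced} word $\prod_ix_i^{a_i}y_i^{b_i}z_i^{c_i}$. A \emph{carry at $i$} replaces $p$ copies of $x_i$ by $x_{i+1}$, or does the same for $y$ or $z$. It does not change the function that a word represents, and repeated carrying turns any word into a unique reduced word.

For $i\in\Z/f\Z$ define an additive degree on words by
\[
\deg_ix_{i+1+l}=\deg_iy_{i+1+l}=p^l,\qquad\deg_iz_{i+1+l}=2p^l\qquad(0\le l\le f-1).
\]
Checking on letters, we see that
\begin{equation}\label{eq:carry}
\text{a carry at $i$ in $x$ or $y$ lowers $\deg_i$ by $q-1$ and fixes the other degrees,}
\end{equation}
and that $m=x^ay^bz^c\in\cB$ satisfies
\begin{equation}\label{eq:digits}
p\deg_im-\deg_{i-1}m=(q-1)(a_i+b_i+2c_i),\qquad p^{i+1}\deg_im\equiv r .
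\end{equation}
Put $|a|_i=\deg_i(x^a)$, which is at most $q-1$. The word $x^a\cdot x^b$ reduces to $x^{a\oplus b}$. By~\eqref{eq:carry} no place can carry twice in the process, and
\begin{equation}\label{eq:sum}
|a|_i+|b|_i=|a\oplus b|_i+(q-1)\one_{I(a,b)}(i).
\end{equation}

For $m=x^ay^bz^c$ and $m'=x^{a'}y^{b'}z^{c'}$ in $\cB$, write
\[
m'\le m\quad\text{if}\quad c'\preceq c\ \text{ and }\ \deg_im'\le\deg_im\text{ for all }i .
\]

\begin{lem}\label{lem:order}
If $m,m'\in\cB$ have types $\theta,\theta'$, then $m'\le m$ if and only if $\theta'\le\theta$. Consequently~\eqref{eq:order} is a partial order on types.
\end{lem}
\begin{proof}
Let $\theta=(I,c)$ and $\theta'=(I',c')$. We may assume that $c'\preceq c$. Put $d=c-c'$ and $s=s(c)$. Since $a\oplus b=s$, equation~\eqref{eq:sum} gives
\begin{equation}\label{eq:degtype}
\deg_im=|s|_i+2|c|_i+(q-1)\one_I(i),
\end{equation}
and similarly for $m'$. Now $|c|_i=|c'|_i+|d|_i$ and $s(c')=s\oplus(d\oplus d)$. Two more applications of~\eqref{eq:sum} give
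\[
\frac{\deg_im-\deg_im'}{q-1}=\one_I(i)+\one_{I(d,d)}(i)+\one_{I(s,d\oplus d)}(i)-\one_{I'}(i).
\]
This proves the equivalence, and hence transitivity. For $c'=c$, condition~\eqref{eq:order} reads $I'\subseteq I$, which gives reflexivity and antisymmetry.
\end{proof}

\section{Principal series in the ramified case}\label{sec:ramified}

In this section $F/\Q_p$ is ramified.

\subsection{Types and submodules}
A \emph{move} changes one letter of a reduced word $m\in\cB$ by one of the rules
\[
x_i\to y_i,\qquad y_i\to x_i,\qquad z_i\to x_i^2,\qquad z_i\to x_iy_i,\qquad z_i\to y_i^2,
\]
and then carries. The result is again in $\cB$. The change of letter preserves all the degrees, so only the carries alter them.

\begin{lem}\label{lem:moves}
If $m'\le m$, then a sequence of moves leads from $m$ to $m'$.
\end{lem}
\begin{proof}
Put $n_i=a_i+b_i$ and $n_i'=a_i'+b_i'$. By~\eqref{eq:digits}, the numbers $\varepsilon_i=(\deg_im-\deg_im')/(q-1)$ are non-negative integers, and
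\begin{equation}\label{eq:balance}
n_i=n_i'-2(c_i-c_i')+p\varepsilon_i-\varepsilon_{i-1}.
\end{equation}
Let $\Delta=\{i:\varepsilon_i>0\}$. The first two rules let us \emph{redistribute} $(a_i,b_i)$ into any pair of digits with the same sum, without carrying. If $c=c'$ and $\Delta=\varnothing$, then $n_i=n_i'$ for all $i$, and redistribution leads to $m'$. Otherwise, by induction on $c+\sum_i\deg_im$, it is enough to lower $c$ or some degree by moves, while preserving the inequality $m'\le m$.

If $j-1\in\Delta$ and $j\notin\Delta$, then $n_j<n_j'\le2p-2$ by~\eqref{eq:balance}. Redistribute so that $a_j\le p-2$ at every such place $j$. Suppose that we now insert $x_i$ or $x_i^2$ at a place $i\in\Delta$. The resulting chain of carries at $i,i+1,\dots$ stays within $\Delta$, because the first place outside $\Delta$ has room for one more letter. No place carries twice, since the first carry leaves at most one $x_i$, and $p>2$. By~\eqref{eq:carry}, all the degrees remain at least those of $m'$.

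Suppose that $c_i>c_i'$ for some $i$. If $i\in\Delta$, apply $z_i\to x_i^2$. If $i\notin\Delta$, then $n_i\le2p-4$ by~\eqref{eq:balance}, so one of the three rules for $z_i$ causes no carry, and we apply that one. In both cases $c$ decreases.

Suppose that $c=c'$, so that $\Delta\neq\varnothing$. If the $\varepsilon_i$ are not all equal, choose $i$ with $\varepsilon_i>\varepsilon_{i-1}$. If they are all equal, choose $i$ with $n_i'>0$. In both cases $i\in\Delta$, and $n_i\ge p$ by~\eqref{eq:balance}. Redistribute so that $a_i=p-1$ and $b_i\ge1$, and apply $y_i\to x_i$. This causes a carry at $i$, so $\deg_i$ decreases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $m=x^ay^bz^c\in\cB$ have type $\theta$. By~\eqref{eq:K} and~\eqref{eq:Gamma}, each $g\in G$ sends $x_i$ and $y_i$ to linear forms in $x_i,y_i$. It sends $z_i$ to a multiple of $z_i$ plus a quadratic form in $x_i,y_i$. So $gm$ is a linear combination of words with the same degrees as $m$ and with $z$-exponent $\preceq c$. After carrying, each of these words is an element $m'\le m$ of $\cB$. By Lemma~\ref{lem:order}, every $V_\theta$ is a submodule.

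Conversely, apply to $m$ one of the substitutions $x\mapsto x+ty$, $y\mapsto y+tx$ or $z\mapsto z+tQ$, where $t\in k$ and $Q\in\{x^2,xy,y^2\}$. Each is induced by an element of $G$. The result is a polynomial in $t$ of degree at most $q-1$. Its coefficient of $t^{p^i}$ is the outcome of the corresponding move at $i$, multiplied by the digit $a_i$, $b_i$ or $c_i$. That digit is non-zero whenever the move is possible. By~\ref{F3}, moves starting from $m$ stay inside $\langle m\rangle$, so $\langle m\rangle=V_\theta$ by Lemma~\ref{lem:moves}. The criterion for inclusion follows from the definition of $V_\theta$.

Finally, moves never increase a monomial, so by Lemma~\ref{lem:moves} they generate the relation $\le$ on $\cB$. Under the dictionary of \S\ref{sec:model}, relations (1) and (6) of~\cite[Definition~4.7]{SW} are the move $y_i\to x_i$. Relations (2) and (5) are $z_i\to x_i^2$, relation (3) is $z_i\to x_iy_i$ for $a\ne0$, and relations (4) and (7) interchange $a$ and $b$. The interchange is a redistribution, and conjugating the listed moves by it gives all the others. So the two orders agree.
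\end{proof}

\subsection{Principal series for $\GL_2(k)$}
For $1\le s\le q-1$, put $A_s=V_{1,s}$. This is the submodule of $V_{2,s}$ spanned by the basis monomials $x^ay^b$. By the case $c=0$ of what we have just proved, a monomial with carry set $I$ generates the span $A_{s,I}$ of the monomials whose carry set is contained in $I$. Let $A_{s,I}^-$ be the span of those whose carry set is strictly contained in $I$.

\begin{lem}[Bardoe--Sin]\label{lem:tame}
If $s\ne q-1$, every submodule of $A_s$ is spanned by basis monomials. The module $A_{q-1}$ is the direct sum of the constants and the irreducible $q$-dimensional module $A_{q-1,\varnothing}$.

Hence $A_{s,I}^-$ is a maximal submodule of $A_{s,I}$, and it is the only one unless $s=q-1$ and $I=\Z/f\Z$.
\end{lem}
\begin{proof}
We use~\ref{F1}. Two basis monomials of $A_s$ have the same $T$-character only if they differ by exchanging exponents $0$ and $q-1$.

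Let $s\ne q-1$. Up to scalars and the action of $w$, an eigenvector that is not a monomial has the form $x^sy^{q-1}+\lambda x^s$. Substitute $y\mapsto y+tx$. The coefficient of $t^{q-1-s}$ is $\pm x^{q-1}y^s$, whose carry set is $\Z/f\Z$. So such an eigenvector generates all of $A_s$, and the first claim follows.

Let $s=q-1$. The monomial $x^sy^s=x^s+y^s-1$ has carry set $\Z/f\Z$, and the other $q$ basis monomials have empty carry set. A non-zero submodule of $A_{s,\varnothing}$ contains a monomial or a vector $y^s+\lambda x^s$. In the latter case it contains $xy^{s-1}$, as we see from the coefficient of $t$ under the same substitution. In both cases it is all of $A_{s,\varnothing}$.
\end{proof}

\subsection{Constituents and cosocles}
Let $W_c$ and $W_{\prec c}$ be the spans of the elements of $\cB$ with $z$-exponent $\preceq c$ and $\prec c$, respectively. Each $g\in G$ sends $z$ to $\det(\bar g)z$ plus a function of $x$ and $y$. Hence these spaces are submodules, and with $s=s(c)$ we have
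\begin{equation}\label{eq:graded}
W_c=A_sz^c\oplus W_{\prec c},\qquad W_c/W_{\prec c}\simeq{\det}^c\otimes A_s .
\end{equation}

\begin{lem}\label{lem:radical}
Let $U$ be a submodule of $A_{s(c)}$, and let $N=\langle Uz^c\rangle$. Then $N=Uz^c\oplus(N\cap W_{\prec c})$ as a vector space, and $N\cap W_{\prec c}\subseteq\rad N$. In particular, $N$ and $\det^c\otimes U$ have the same cosocle.
\end{lem}
\begin{proof}
Let $N'$ be the span of the vectors $\kappa\varphi-\varphi$ with $\kappa\in K$ and $\varphi\in N$. As $Uz^c$ is stable under $\Gamma$, we have $N=Uz^c+N'$. By~\eqref{eq:K} we have $N'\subseteq W_{\prec c}$, so $N'=N\cap W_{\prec c}$. Now apply~\ref{F2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Let $\theta=(I,c)$ and $s=s(c)$. Then $L(\theta)\simeq\det^c\otimes(A_{s,I}/A_{s,I}^-)$ by~\eqref{eq:graded}, and this is irreducible by Lemma~\ref{lem:tame}. Adjoining the basis vectors one type at a time, in any linear order that refines $\le$, therefore gives composition series of $V$ and $V_\theta$. This proves~(b). Since $V_\theta=\langle A_{s,I}z^c\rangle$, part~(c) follows from Lemmas~\ref{lem:tame} and~\ref{lem:radical}.
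\end{proof}

The constituents are easily named. The quotient $A_{s,I}/A_{s,I}^-$ has as a basis the monomials whose digit sums $a_i+b_i$ equal $n_i=s_i+p\one_I(i)-\one_I(i-1)$. When we expand a translate of one of them, every word that needs a carry vanishes in the quotient, by~\eqref{eq:carry}. Let $S^n$ be the part of degree $n$ of $E[x,y]/(x^p,y^p)$, and let $(i)$ denote the $i$-th Frobenius twist. Then
\begin{equation}\label{eq:weight}
L(I,c)\simeq{\det}^c\otimes\bigotimes_i(S^{n_i})^{(i)},\qquad
S^n\simeq\begin{cases}\Sym^n&\text{if }n\le p-1,\\ \det^{n-p+1}\otimes\Sym^{2p-2-n}&\text{if }n\ge p-1.\end{cases}
\end{equation}
The last isomorphism comes from the perfect pairing $S^n\times S^{2p-2-n}\to S^{2p-2}\simeq\det^{p-1}$.

\subsection{The totally ramified case}
Here $f=1$, and the only degree is $a+b+2c$.

\begin{proof}[Proof of Theorem~\ref{thm:totram}]
For each $c$, the monomials $x^{s(c)}z^c$ and $x^{s(c)}y^{p-1}z^c$ realize both carry sets. So there are $2p$ types, and $V$ has length $2p$.

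Let $\varphi$ be a $T$-eigenvector. Write $\varphi=uz^c+\psi$ with $0\ne u\in A_{s(c)}$ and $\psi\in W_{\prec c}$. Put $U=\langle u\rangle$ and $N=\langle uz^c\rangle=\langle Uz^c\rangle$. By Lemma~\ref{lem:tame}, $U$ is spanned by monomials, provided that we count the constant $1$ as a monomial. Thus $N$ is a sum of modules of the form $V_\theta$ or $Z_c$. We claim that $\langle\varphi\rangle=N$.

Some monomial $x^ay^b\in U$ has the same $T$-character as $u$. Substituting $z\mapsto z+txy$ in $x^ay^bz^c$ shows that $N$ contains $m_d=x^{a+d}y^{b+d}z^{c-d}$ for $1\le d\le c$. On the other hand, comparing $T$-characters shows that a basis monomial occurring in $\psi$ has the form $x^{a'}y^{b'}z^{c-d}$, with $d\geq1$, $a'\equiv a+d$ and $b'\equiv b+d$. The reduced exponents of $x$ and $y$ in $m_d$ are positive, so they are at least $a'$ and $b'$. Hence this monomial is $\le m_d$, and it lies in $N$. By Lemma~\ref{lem:radical} we get $\psi\in\rad N$, which proves the claim.

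By~\ref{F1}, every submodule is therefore a sum of modules $V_\theta$ and $Z_c$. There are finitely many such sums, and a sum with irreducible cosocle equals one of its terms. The cosocles of the terms are given by Theorem~\ref{thm:main}(c) and Lemma~\ref{lem:radical}.

Finally, $Z_0$ consists of the constants. For $c>0$, the radical of $Z_c$ is spanned by the vectors $(z+Q)^c-z^c$, with $Q$ a quadratic form. These are combinations of words of degree $2c$ with $z$-exponent less than $c$, so they lie in $\langle x^2z^{c-1}\rangle=V_{(\varnothing,c-1)}$. Their span contains $x^2z^{c-1}$ by~\ref{F3}.
\end{proof}

\begin{rem}\label{rem:even}
According to~\cite[Lemma~4.18(a)]{SW}, the module $Z_c$ would contain all of $W_{c-1}$, and this enters the description of the even case in~\cite[Theorem~4.28]{SW}. The containment does not hold. For $r=2$, formulas~\eqref{eq:K} and~\eqref{eq:Gamma} show directly that $z,x^2,xy,y^2$ span a submodule. It meets the $(p+1)$-dimensional module $W_0$ in dimension $3$. The statement of~\cite[Theorem~1.3]{SW} is not affected.
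\end{rem}

\section{The unramified case and the representation $R(\sigma)$}\label{sec:unramified}

Now let $F/\Q_p$ be unramified, and assume that $3\le r_i\le p-3$ for all $i$. We take $\varpi=p$, since a change of uniformizer only rescales $z$. In this section carry sets are called $J$, and $p^I=\sum_{i\in I}p^i$.

Let $\Theta$ be the set of pairs $(J,I)$ of subsets of $\Z/f\Z$ with $J\cap(I-1)=\varnothing$. Order it by declaring $(J',I')\sqsubseteq(J,I)$ if $I'\subseteq I$ and $J'\subseteq J\cup((I\setminus I')-1)$. For $\theta=(J,I)\in\Theta$, let $\sigma_\theta$ be the irreducible $\Gamma$-module $L(J,p^I)$ of~\eqref{eq:weight}. Let $N_\theta$ be the span of the monomials of type $(J',p^{I'})$, where $(J',I')\in\Theta$ and $(J',I')\sqsubseteq\theta$.

The following is~\cite[Theorem~1.5]{SW}. There the upper bound on the constituents comes from results of~\cite{BP} on extensions and on special subquotients. Here it comes from degrees. The remaining steps follow the plan of~\cite[\S5]{SW}.

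\begin{thm}
Each $N_\theta$ is a submodule of $V$ with cosocle $\sigma_\theta$. Its constituents are the $\sigma_{\theta'}$ with $\theta'\sqsubseteq\theta$, and they are pairwise non-isomorphic. Put $h=p^{\Z/f\Z}$. The largest of these submodules, $N_{(\varnothing,\Z/f\Z)}$, is generated by $x^{r-2h}z^h$. It is isomorphic to the representation $R(\sigma)$ of~\cite[\S17]{BP} for $\sigma=L(\varnothing,0)$.
\end{thm}
\begin{proof}
\emph{Stability.} The group $G$ is generated by $K$, $T$, $w$ and the matrices $g_t=\mat1{[t]}01$. Put $S(X,Y)=(X^p+Y^p-(X+Y)^p)/p$. Addition of Witt vectors gives $[\lambda]+[\mu]=[\lambda+\mu]+p[S(\lambda,\mu)^{1/p}]$ in $\cO/\fm^2$. So $g_t$ fixes $x$ and acts by
\[
y_i\mapsto y_i+t^{p^i}x_i,\qquad z_i\mapsto z_i+x_i\,S(y_{i-1},t^{p^{i-1}}x_{i-1}).
\]
In particular~\eqref{eq:graded} still holds. Define $\deg_i^*$ like $\deg_i$, but add $q-1$ to the degree of the letter $z_{i+1}$. Then the displayed substitution is homogeneous for every $\deg_i^*$, and neither the other generators nor the carries raise these degrees. So for $m\in\cB$, the monomials $m'$ with $c'\preceq c$ and $\deg_i^*m'\le\deg_i^*m$ for all $i$ span a submodule. If $m$ has type $(J,p^I)$, for any sets $J$ and $I$, then~\eqref{eq:degtype} gives
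\[
\deg_i^*m=|r|_i+(q-1)\bigl(\one_J(i)+\one_{I-1}(i)\bigr).
\]
For $\theta=(J,I)\in\Theta$, this submodule is therefore $N_\theta$. The type $(J,p^I)$ does occur, for the monomial
\[
m_\theta=x^ay^bz^c,\qquad a_i=r_i-2\cdot\one_I(i)+\one_J(i)-\one_J(i-1),\quad b=(p-1)p^J,\quad c=p^I.
\]
The list of constituents now follows as in the proof of Theorem~\ref{thm:main}(b).

\emph{Generation.} We have
\[
g_tm_\theta=x^a\prod_{j\in J}(y_j+t^{p^j}x_j)^{p-1}\prod_{i\in I}\bigl(z_i+x_iS(y_{i-1},t^{p^{i-1}}x_{i-1})\bigr).
\]
Each $t^{p^j}$ appears in at most one factor, and to degree at most $p-1$. For $j\in J$, the coefficient of $t^{(p-1)p^j}$ is $m_{(J\setminus\{j\},I)}$. For $i\in I$, the coefficient of $t^{p^{i-1}}$ is $-m_{(J\cup\{i-1\},I\setminus\{i\})}$. These two steps generate $\sqsubseteq$, so $\langle m_\theta\rangle$ contains $m_{\theta'}$ for every $\theta'\sqsubseteq\theta$. By induction it contains $\sum_{\theta'\sqsubset\theta}N_{\theta'}$. The quotient of $N_\theta$ by this sum is the irreducible module $\sigma_\theta$, so $\langle m_\theta\rangle=N_\theta$.

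\emph{The cosocle.} Let $M\subseteq N_\theta$ be a submodule that maps onto this quotient. By Lemma~\ref{lem:tame} and~\ref{F1}, it contains a $T$-eigenvector $m_\theta+\psi$ with $\psi\in W_{\prec c}$. A monomial occurring in $\psi$ has the form $x^{a'}y^{b'}z^{c-d}$, where $d=p^D$ with $\varnothing\ne D\subseteq I$, and $a'\equiv a+d$, $b'\equiv b+d$. Neither class is zero. Indeed, the digits of $a+d$ lie between $1$ and $p-2$, and $b+d\equiv p^{(J+1)\sqcup D}-p^J$. So the monomial equals $x^{a+d}y^{b+d}z^{c-d}$. This is the coefficient of $t^d$ in $\kappa_tm_\theta-m_\theta$, where $\kappa_t\in K$ acts by $z\mapsto z+txy$. By~\ref{F2} and~\ref{F3} we get $\psi\in\rad N_\theta$, so $M=N_\theta$.

\emph{Multiplicities.} For any $J$ and $I$, formula~\eqref{eq:weight} writes $L(J,p^I)$ as $\det^e$ times a product of twisted symmetric powers. The class of $e$ is an invariant of the module. The $j$-th digit of $e$ is $\one_I(j)\le1$ if $j\notin J$. If $j\in J$, it is $r_j+1-\one_I(j)-\one_J(j-1)$, which lies between $2$ and $p-2$. So $e$ determines $J$ and then $I$, and $W_h$ is multiplicity-free.

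\emph{Comparison with $R(\sigma)$.} Realize $\sigma$ on the monomials $x^{r-j}y^j$ with $j\preceq r$. Let the Iwahori subgroup act on it through conjugation by $\mat01p0$, so that $\mat\alpha\beta{p\gamma}\delta$ acts by $x\mapsto\delta x$, $y\mapsto\gamma x+\alpha y$. The representation $\widetilde R(\sigma)$ of~\cite[\S17]{BP} is induced to $\GL_2(\cO)$ from the span of the monomials with $j\preceq h$. On the other hand, restricting functions to the rows $(p[\tau],1)$ shows that $W_h$ is induced from the span of the functions $\tau^j$ with $j\preceq h$. The same matrix acts on these by $\tau^j\mapsto\delta^{r-j}(\gamma+\alpha\tau)^j$. Hence $\widetilde R(\sigma)\simeq W_h$.

By definition, $R(\sigma)$ is the sum of the submodules of $\widetilde R(\sigma)$ whose cosocle is a special constituent~\cite[Definitions~17.2 and~17.9]{BP}. With $s=r-2p^I$, the constituent $L(J,p^I)$ is special if, for each $i\in I$, the exponent of its $i$-th symmetric power is given by the formula $s_i$ or $p-2-s_i$. By~\eqref{eq:weight}, this means that $i-1\notin J$. So $R(\sigma)\simeq\sum_{\theta\in\Theta}N_\theta=N_{(\varnothing,\Z/f\Z)}$.
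\end{proof}

\section{The Jordan--H\"older constituents in higher level}\label{sec:level}

Let $F$ and $n\ge2$ be arbitrary. For completeness we prove~\cite[Theorem~1.1]{SW}, which extends~\eqref{eq:graded} and determines the constituents of $V_{n,r}$ recursively. The original proof is already short, and what follows is a translation of it into the language of functions.

For $\mathbf j\in\{0,\dots,q-1\}^n$, let $f_{\mathbf j}\in V_{n,r}$ equal $\prod_l\lambda_l^{j_l}$ at the row $(1,-\sum_{l=0}^{n-1}[\lambda_l]\varpi^l)$, and vanish on rows whose first entry is not a unit. The $f_{\mathbf j}$, together with the $wf_{\mathbf j}$ for $j_0=0$, form a basis. Let $W_c$ be the span of the basis vectors with $j_{n-1}\preceq c$.

\begin{pro}
The space $W_c$ is a submodule of $V_{n,r}$, and $W_c/\sum_{c'\prec c}W_{c'}\simeq\det^c\otimes V_{n-1,s(c)}$.
\end{pro}
\begin{proof}
Given a unimodular row $v$, choose $v^*$ with $\det(v,v^*)=1$. For $\varphi\in V_{n,r}$ and $t\in k$, put $\varphi_v(t)=\varphi(v+\varpi^{n-1}[t]v^*)$. This does not depend on $v^*$. Changing $v$ by a multiple of $\varpi^{n-1}$ translates $t$, and
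\[
\varphi_{uv}(t)=\bar u^{\,r}\varphi_v(\bar u^{-2}t),\qquad(g\varphi)_v(t)=\varphi_{vg}(\det(\bar g)t).
\]
The span $P_c$ of the functions $t^j$ with $j\preceq c$ is stable under translation and scaling. Hence $W'_c=\{\varphi:\varphi_v\in P_c\text{ for all }v\}$ is a submodule. Moreover, taking the coefficient of $t^c$ in $\varphi_v$ defines a homomorphism $W_c'\to\det^c\otimes V_{n-1,s(c)}$.

Fix one row $v$ above each of the $(q+1)q^{n-2}$ points of $\mathbb P^1(\cO/\fm^{n-1})$. The corresponding functions $\varphi_v$ determine $\varphi$ and can be prescribed freely. So the homomorphism is onto, with kernel $\sum_{c'\prec c}W'_{c'}$, and $\dim W_c'=(q+1)q^{n-2}\dim P_c=\dim W_c$. Finally, at the rows used to define $f_{\mathbf j}$, the function $(f_{\mathbf j})_v$ is a multiple of $(\lambda_{n-1}-t)^{j_{n-1}}$. Hence $W_c\subseteq W_c'$, and equality follows.
\end{proof}

\end{document}
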